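# Perfect set theorems for ideals without ccc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balcerzak, Rosłanowski and Shelah asked what can cause a σ-ideal to fail the countable chain condition. We prove two dichotomies for coanalytic σ-ideals whose quotient forcing preserves $\omega_1$ in every generic extension and has a dense set of conditions of bounded Borel rank. Such an ideal is ccc or has a perfect antichain. It is also locally ccc or admits a Borel map to the Cantor space with all fibers positive. Translation invariant examples show that these conclusions are sharp. We also prove that, in the Sacks model, every ideal with continuum many disjoint positive Borel sets admits such a map. This solves the two main problems that those authors left open.

## 1. Introduction

Ideals live on an uncountable Polish space $X$, contain the singletons, omit $X$, and have a Borel base. A set is *positive* if it is not in the ideal $I$. The forcing $P_I$ consists of the positive Borel sets ordered by inclusion. Consider three strong ways for the ccc to fail.

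- **(B)** There are $\mathfrak c$ pairwise disjoint positive Borel sets.
- **(M)** There is a Borel map $X\to2^\omega$ all of whose fibers are positive.
- **(P)** There is a *perfect antichain*: a Borel set $B\subseteq2^\omega\times X$ whose sections $B_t$ are positive and satisfy $B_s\cap B_t\in I$ for $s\ne t$.

Clearly (M) implies (B) and (P). As in [BRS], an ideal is $\Pi^1_n$ if the set of Borel codes of its members is $\Pi^1_n$; we allow real parameters. Every "$\Pi^1_1$ on $\Sigma^1_1$" ideal in the sense of [Za] is $\Pi^1_1$. A $\Pi^1_1$ ideal is $\Delta^1_1$ if membership also has a $\Sigma^1_1$ definition on the set of Borel codes.

### Previous results

Kechris and Solecki [KS] proved that a σ-ideal generated by closed sets is ccc or has (M). For $\Pi^1_1$ σ-ideals with compact sets dense in $P_I$, the same conclusion follows from the open graph dichotomy [Fe].

Woodin asked whether every simply definable forcing without ccc has a perfect antichain. Judah, Rosłanowski and Shelah [JRS] gave a proper Souslin counterexample. Fremlin showed that, consistently, (B) does not imply (M); see [Ba].

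Balcerzak, Rosłanowski and Shelah [BRS] proved it consistent that (B) implies (M) for $\Pi^1_3$ ideals. They also constructed a $\Pi^1_2$ σ-ideal without ccc that fails (M) under additional hypotheses. They left open the following questions [BRS, Problems 1.2(2),(3)].

- Can an invariant ideal consistently have (B) but not (M)?
- Does ZFC prove that some ideal has (B) but not (M)?

They also left open whether an invariant ideal can fail both ccc and (B).

### New results

For $\xi<\omega_1$, call a Borel set $B$ *$\xi$-wide* if there are uncountably many pairwise disjoint $\mathbf\Sigma^0_\xi$ sets, each meeting $B$ in a positive set.

**Theorem A.** *Let $I$ be a $\Pi^1_1$ σ-ideal such that, in every generic extension, $P_I$ preserves $\omega_1$.*

1. *If $X$ is $\xi$-wide for some $\xi<\omega_1$, then $I$ has a perfect antichain.*
2. *If there is $\xi<\omega_1$ such that every positive Borel set is $\xi$-wide, then $I$ has (M).*

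The preservation hypothesis holds whenever properness of $P_I$ is a theorem of ZFC. By (1), an antichain of size $\aleph_2$ always yields a perfect antichain for such ideals.

Call $I$ *locally ccc* if the conditions below which $P_I$ is ccc are dense.

**Corollary.** *Let $I$ be as in Theorem A. Suppose that, for some $\xi<\omega_1$, every positive Borel set contains a positive $\mathbf\Sigma^0_\xi$ set modulo $I$. Then:*

1. *$I$ is ccc or has a perfect antichain;*
2. *$I$ is locally ccc or has (M).*

Indeed, every condition below which the ccc fails is then $(\xi+1)$-wide. For (2), apply Theorem A(2) to $I{\restriction}B=\{A:A\cap B\in I\}$, where $P_I$ is nowhere ccc below $B$. The extra hypothesis holds whenever $P_I$ has the continuous reading of names, since then $G_\delta$ sets are dense.

**Theorem B.** *Every uncountable abelian Polish group carries translation invariant $\Delta^1_1$ σ-ideals $I_1$ and $I_{\rm fin}$ with the following properties.*

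1. *Neither has (M). For both, the largest size of a disjoint family of positive Borel sets is $\aleph_1$, and this size is attained by sets of bounded Borel rank.*
2. *Modulo either ideal, every analytic set equals a Borel set.*
3. *In every generic extension $I_1$ is locally ccc, so $P_{I_1}$ is proper.*
4. *For some $\xi$, every $I_{\rm fin}$-positive Borel set is $\xi$-wide, but $I_{\rm fin}$ has no perfect antichain.*

Thus (M) cannot be the conclusion of Theorem A(1), and preservation of $\omega_1$ cannot be dropped from either part. Under CH, these invariant ideals have (B) but not (M). If CH fails, they have neither ccc nor (B). Item 2 shows that the converse of Marczewski's theorem, that ccc σ-ideals make analytic sets measurable, fails even for invariant $\Delta^1_1$ ideals.

**Theorem C.** *Assume $\mathrm{CPA}_{\rm prism}$, which holds in the iterated Sacks model. For every family of $\mathfrak c$ pairwise disjoint nonempty analytic subsets of $X$, there is a Borel map $X\to2^\omega$ each of whose fibers contains a member of the family. In particular, (B) implies (M) for every ideal.*

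For families of singletons, this is the Borel form of Miller's theorem [Mi]. Theorems B and C show that "(B) implies (M)" is independent of ZFC, both for arbitrary ideals and for invariant σ-ideals.

## 2. Preliminaries

Write $A=_IB$ for $A\triangle B\in I$. "Almost all" always means "comeager many". We use standard descriptive set theory from [K], including the Kuratowski–Ulam theorem, Mycielski's theorem, and the topological zero–one law.

In Sections 2–4, $I$ is a $\Pi^1_1$ σ-ideal. For Borel $B\subseteq Y\times X$, the set $\{y:B_y\in I\}$ is coanalytic and so has the Baire property. In generic extensions we reinterpret $I$ by its definition. By Shoenfield absoluteness it remains a σ-ideal. We need three standard facts.

**(F1)** $P_I$ adds a point $\dot x$ such that a ground model Borel set is in the generic filter exactly when it contains $\dot x$ [Za, §2.1]. Thus $B\Vdash\dot x\in C$ if and only if $B\setminus C\in I$.

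**(F2)** Properties (P) and (M) are absolute between $V$ and its generic extensions. Indeed, (P) holds exactly when there is a Borel $B\subseteq 2^\omega\times X$ with $B_s\cap B_t\in I$ for $s\ne t$, such that the analytic set $\{t:B_t\notin I\}$ is uncountable. Property (M) is equivalent to the same statement with $B_s\cap B_t=\emptyset$. Both statements are $\Sigma^1_2$.

**(F3)** Let $Z$ be Cantor or Baire space, and let $g\in Z^{\omega_1}$ be generic for the finite support product of Cohen forcing. For $\beta<\omega_1$ and analytic or coanalytic $C\subseteq Z^\beta$, a basic open set forces $g{\restriction}\beta\in C$ exactly when $C$ is comeager in it. Every Borel subset of $X$ in $V[g]$ has the form $B_{g\restriction\beta}$, with $\beta<\omega_1$ and $B\subseteq Z^\beta\times X$ Borel in $V$.

The next lemma uses Keisler's completeness theorem, as in the absoluteness of ccc for Souslin forcing [JS]. By [Kei], a sentence of $L_{\omega_1\omega}(Q)$ has a model in which $Q$ means "uncountably many" exactly when it is consistent in Keisler's proof system. Consistency is a $\Sigma^1_1$ property of a code for the sentence.

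**Lemma 2.1.** *A $\xi$-wide Borel set is $(\xi+1)$-wide in every generic extension. If all positive Borel sets are $\xi$-wide, then in every generic extension all positive Borel sets are $(\xi+1)$-wide.*

*Proof.* Let $U\subseteq2^\omega\times X$ be a universal $\mathbf\Sigma^0_\xi$ set. Let $\Psi(B)$ say that there are $y_\alpha$, $\alpha<\omega_1$, such that
$$\Big(B\cap U_{y_\alpha}\Big)\setminus\bigcup_{\beta<\alpha}U_{y_\beta}\notin I\qquad\text{for all }\alpha.$$
If $B$ is $\xi$-wide then $\Psi(B)$ holds, and $\Psi(B)$ implies that $B$ is $(\xi+1)$-wide.

Now $\Psi(B)$ is equivalent to the existence of a model of the following sentence of $L_{\omega_1\omega}(Q)$. The universe is an uncountable linear order. Unary functions $e_n$ enumerate the predecessors of each nonminimal element $a$. Unary predicates attach reals $y_a,w_a$ to $a$, and for nonminimal $a$ the real $w_a$ witnesses the analytic statement
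$$(B\cap U_{y_a})\setminus\bigcup_nU_{y_{e_n(a)}}\notin I.$$
The sentence depends in a Borel way on a code for $B$. Hence $\Psi(B)$ is $\Sigma^1_1$ in that code, and "$\Psi(B)$ for every positive Borel $B$" is $\Pi^1_2$. Both statements are absolute. ∎

## 3. Perfect antichains

In this section and the next, $I$ satisfies the standing hypotheses of Theorem A. We first show that, if (P) fails, every Borel family has an essential union in the sense of category.

**Lemma 3.1.** *Suppose (P) fails. Let $Z=\omega^\omega$ and let $B\subseteq Z\times X$ be Borel. There is a Borel set $S$ such that $\bigcup_nB_{z_n}=_IS$ for almost all $(z_n)\in Z^\omega$.*

*Proof.* It suffices to prove
$$B_z\setminus\bigcup_nB_{z_n}\in I\quad\text{for almost all }(z,(z_n)).\tag{1}$$
For then $\bigcup_nB_{z_n}=_I\bigcup_nB_{z'_n}$ for almost all pairs of sequences, and Kuratowski–Ulam provides $S$.

Suppose (1) fails. Take a Cohen generic $g\in Z^{\omega_1}$ such that $R=B_{g_\omega}\setminus\bigcup_{n<\omega}B_{g_n}$ is positive. In $V[g]$, consider the $P_I$-name
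$$\dot H=\{\alpha\in[\omega,\omega_1):\dot x\in B_{g_\alpha}\}.$$
Since $\omega_1$ is preserved, there are a positive Borel $Q\subseteq R$ and a countable $\beta\ge\omega+\omega$ for which one of two cases holds.

*Case 1: $Q$ forces that $\dot H\cap\beta$ is infinite.* The analytic set
$$L=\{(a,b)\in Z^\omega\times Z^\omega:\ \limsup_nB_{a_n}\setminus\limsup_nB_{b_n}\notin I\}$$
then contains the Cohen generic pair obtained from $g{\restriction}[\omega,\beta)$ and $g{\restriction}\omega$. So $L$ is nonmeager in $V$. It is a tail set, hence comeager.

Work in $V$. Let $t\mapsto A_t$ be a continuous map from $2^\omega$ to pairwise almost disjoint infinite subsets of $\omega$. For $z\in Z^\omega$ put
$$D_t(z)=\limsup_{n\in A_t}B_{z_n}\setminus\limsup_{n\notin A_t}B_{z_n}.$$
For each $t$, this set is positive for almost all $z$. Hence for some $z$ it is positive for almost all $t$. The sets $D_t(z)$ are pairwise disjoint, because $x\in D_t(z)$ says that $\{n:x\in B_{z_n}\}$ is infinite and almost contained in $A_t$. This gives (P), a contradiction.

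*Case 2: $Q$ forces $\dot H\subseteq\beta$.* Then $Q\cap B_{g_\alpha}\in I$ for all $\alpha\ge\beta$. Increasing $\beta$, write $Q=C_{g\restriction\beta}$, where $C$ is Borel in $V$ and $C_u\subseteq B_{u_\omega}$ for all $u\in Z^\beta$. The points $g_{\beta+n}$ are dense in $Z$, and each is Cohen over $V[g{\restriction}\beta]$. So in that model $Q\cap B_z\in I$ for almost all $z$.

By (F3), there is a nonempty basic open $O\subseteq Z^\beta$ such that, in $V$, both $C_u\notin I$ and $C_u\cap B_z\in I$ for almost all $(u,z)\in O\times Z$. Since $C_{u'}\subseteq B_{u'_\omega}$, we get $C_u\cap C_{u'}\in I$ for almost all $(u,u')\in O^2$. Mycielski's theorem gives (P), again a contradiction. ∎

### Proof of Theorem A(1)

Suppose $X$ is $\xi$-wide and (P) fails. Let $U\subseteq2^\omega\times X$ be a universal $\mathbf\Sigma^0_{\xi+1}$ set. We will find two families with different essential unions whose codes cannot be distinguished by Borel sets of a prescribed rank. The counting of names is in the spirit of Stern [St].

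**Step 1: a Borel enumeration.** Let $Y=(2^\omega)^{\omega\times\omega}$. For $y\in Y$ and $A\subseteq\omega$ put
$$D(y,A)=\Big\{x:\ \forall k\ \Big(x\in\bigcup_nU_{y_{k,n}}\iff k\in A\Big)\Big\}.$$
For fixed $y$ these sets are pairwise disjoint. Since (P) fails, the analytic set $\{(y,A):D(y,A)\notin I\}$ has countable vertical sections. By the theorems of Lusin and Lusin–Novikov [K, 35.13, 18.10], there are Borel maps $\varphi_j:Y\to\mathcal P(\omega)$, $j<\omega$, such that
$$D(y,A)\notin I\ \Longrightarrow\ \exists j\ \varphi_j(y)=A.\tag{2}$$
This $\Pi^1_1$ statement persists in generic extensions. Fix $1\le\eta<\omega_1$ such that all preimages of clopen sets under the $\varphi_j$ are $\mathbf\Pi^0_\eta$. Then, in any extension, all fibers of the $\varphi_j$ are $\mathbf\Pi^0_\eta$.

**Step 2: names of the same type.** Let $\lambda=|V_{\omega_1}|$, and let $\mathbb Q=\lambda^{<\omega}$ be the collapse of $\lambda$. For a $\mathbb Q$-name $\tau$ for an element of $2^\omega$ and for $p\in\mathbb Q$, define
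$$\mathrm{tp}_0(p,\tau)=\{s\in2^{<\omega}:\ \exists q\supseteq p\ \ q\Vdash s\subseteq\tau\},$$
$$\mathrm{tp}_\zeta(p,\tau)=\big\langle\big(\mathrm{tp}_\nu(p,\tau),\{\mathrm{tp}_\nu(q,\tau):q\supseteq p\}\big):\nu<\zeta\big\rangle\qquad(0<\zeta<\omega_1).$$
By induction, the ranks of the $\zeta$-types are bounded by a countable ordinal depending only on $\zeta$. Thus there are at most $\lambda$ types.

By Lemma 2.1 there are names $\tau_\beta$, $\beta<\lambda^+$, such that $\mathbb Q$ forces the sets $U_{\tau_\beta}$ to be positive and pairwise disjoint. Passing to a subfamily of size $\lambda^+$, assume that $\mathrm{tp}_{\eta+1}(\emptyset,\tau_\beta)$ does not depend on $\beta$.

**Step 3: different essential unions.** From now on work in a $\mathbb Q$-generic extension $W$. There $\omega_1=(\lambda^+)^V$, property (P) still fails, and $Z=\lambda^\omega$ is a copy of Baire space. Define Borel maps $t_\beta:Z\to2^\omega$ by letting $t_\beta(z)(k)=1$ exactly when an initial segment of $z$ forces $\tau_\beta(k)=1$ over $V$. Lemma 3.1 gives Borel sets $S_\beta$ such that
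$$S_\beta=_I\bigcup_nU_{t_\beta(z_n)}\quad\text{for almost all }(z_n).\tag{3}$$

The $S_\beta$ are not all equal modulo $I$. To see this, add a Cohen generic sequence $(z_n)\in Z^\omega$ to $W$. It satisfies the equation in (3) for every $\beta$. Each $z_n$ is $\mathbb Q$-generic over $V$, so for each $n$ the sets $U_{t_\beta(z_n)}$, $\beta<\omega_1$, are positive and pairwise disjoint. If all $S_\beta$ were equal modulo $I$, then the positive set $S_0$ would force
$$\forall\beta<\check\omega_1\ \exists n\ \ \dot x\in U_{t_\beta(z_n)}.$$
Different $\beta$ require different $n$, so $S_0$ would collapse $\omega_1$.

Return to $W$, and fix $\beta,\gamma$ with $S_\beta\setminus S_\gamma\notin I$.

**Step 4: the contradiction.** For $A\subseteq\omega$ define $T_A:Z^{\omega\times\omega}\to Y$ by
$$T_A(z)_{k,n}=\begin{cases}t_\beta(z_{k,n})&k\in A,\\ t_\gamma(z_{k,n})&k\notin A.\end{cases}$$
Basic open sets $[\bar p]$ of $Z^{\omega\times\omega}$ are given by arrays $\bar p=(p_{k,n})$ in $\mathbb Q$ with finitely many nonempty entries. Fix $A$. Write $\bar p\approx_\zeta\bar q$ if, for all $k,n$,
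$$\mathrm{tp}_\zeta(p_{k,n},\sigma_k)=\mathrm{tp}_\zeta(q_{k,n},\tau_\gamma),$$
where $\sigma_k=\tau_\beta$ for $k\in A$ and $\sigma_k=\tau_\gamma$ otherwise. If $\bar p\approx_\zeta\bar q$ and $\nu<\zeta$, then any extension of either array can be matched by an extension of the other so that $\approx_\nu$ holds.

We claim that, for $1\le\zeta\le\eta$, if $\bar p\approx_\zeta\bar q$ and $C\subseteq Y$ is $\mathbf\Pi^0_\zeta$, then
$$T_A^{-1}(C)\text{ is comeager in }[\bar p]\iff T_\emptyset^{-1}(C)\text{ is comeager in }[\bar q].\tag{4}$$
For $\zeta=1$, either side fails exactly when some basic clopen set disjoint from $C$ has nonmeager preimage in the relevant open set. This is determined by the $0$-types. For $\zeta>1$, write the complement of $C$ as a countable union of sets $C_i\in\mathbf\Pi^0_{\nu_i}$ with $1\le\nu_i<\zeta$. If one side fails, the preimage of some $C_i$ is comeager below an extension of that array. Match this extension at level $\nu_i$ and apply the induction hypothesis. This proves (4).

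By (3), for almost all $z$ the set $D(T_A(z),A)$ contains $S_\beta\setminus S_\gamma$ modulo $I$. By (2), some $(\varphi_j\circ T_A)^{-1}(\{A\})$ is therefore comeager in some $[\bar p]$. The empty arrays are $\approx_{\eta+1}$-related, so there is $\bar q$ with $\bar p\approx_\eta\bar q$. By (4), the set $(\varphi_j\circ T_\emptyset)^{-1}(\{A\})$ is nonmeager.

This holds, with some $j$, for every $A\subseteq\omega$. But each Borel map $\varphi_j\circ T_\emptyset$ has only countably many nonmeager fibers. This contradiction proves Theorem A(1). ∎

**Remark.** The rank bound is necessary. The linear orders on $\omega$ with transitive automorphism group form an analytic set with exactly $\aleph_1$ isomorphism classes [Mo]. Declare a Borel set $A$ of linear orders small if $\{\sigma\in S_\infty:\sigma L\in A\}$ is meager for every such $L$. This defines a $\Pi^1_1$ σ-ideal. In every extension, the $\aleph_1$ classes form a maximal antichain, and the forcing is ccc below each of them. So the forcing is proper, not ccc, and $\aleph_2$-cc. Forcing $\mathfrak c>\aleph_1$ and using (F2) shows that (P) fails.

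## 4. From perfect antichains to property (M)

We prove Theorem A(2). Lemma 2.1 and Theorem A(1), applied to the ideals $I{\restriction}B$, give:

$(*)$ *In every generic extension, every positive Borel set contains a perfect antichain.*

By (F2) we may force CH and take the resulting model as $V$.

Let $Z=2^\omega$. A *term* is a function $P$ on $Z^{\omega_1}$ of the form $P(g)=B_{g\restriction\beta}$, where $\beta<\omega_1$ and $B\subseteq Z^\beta\times X$ is Borel. We then say that $P$ *depends on coordinates below $\beta$*. Category statements about terms refer to $Z^\beta$ for any sufficiently large countable $\beta$.

A term is *positive* if $P(g)\notin I$ for a nonmeager set of $g$. Order the positive terms by pointwise inclusion. If $\mathcal D$ is a dense set of positive terms and $g$ is Cohen generic, then
$$\{P(g):P\in\mathcal D,\ P(g)\notin I\}\text{ is dense in }P_I^{V[g]}.\tag{5}$$
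This follows from (F3), since a term can be restricted to a basic open set by making it empty elsewhere.

For $\alpha<\omega_1$, write $P\perp_\alpha Q$ if
$$P(u,v)\cap Q(u,v')\in I\quad\text{for almost all }(u,v,v').$$
Here $u\in Z^\alpha$, while $v,v'$ are two independent choices of the later coordinates.

**Lemma 4.1.** *Let $\alpha<\omega_1$.*

1. *The positive terms $P$ with $P\perp_\alpha P$ are dense.*
2. *If $P\perp_\alpha P$, then the positive terms $Q$ with $P\perp_\alpha Q$ are dense.*

*Proof.* Let $R$ be a positive term, depending on coordinates below some $\beta>\alpha$.

(1) Write $u\in Z^\alpha$ and $v\in Z^{[\alpha,\beta)}$, and let $y$ denote coordinate $\beta$. Apply $(*)$ to $R(g)$ in the extension by $g{\restriction}\beta$, below a condition forcing $R(g)\notin I$. By (F3) we obtain a positive term $S\le R$, depending only on $u,v,y$, such that
$$S(u,v,y)\cap S(u,v,y')\in I\quad\text{for almost all }(u,v,y,y').$$
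If $S\perp_\alpha S$, we are done. Otherwise $S(u,v,y)\cap S(u,v',y')$ is positive for a nonmeager set of $(u,v,y,v',y')$. By Kuratowski–Ulam, fix $v_0$ such that

- $S(u,v,y)\cap S(u,v_0,y')\notin I$ for a nonmeager set of $(u,v,y,y')$;
- $S(u,v_0,y')\cap S(u,v_0,y'')\in I$ for almost all $(u,y',y'')$.

Using coordinate $\beta+1$ for $y'$, put
$$P(u,v,y,y')=S(u,v,y)\cap S(u,v_0,y').$$
Then $P\le R$. The first property makes $P$ positive, and the second gives $P\perp_\alpha P$.

(2) If $P\perp_\alpha R$, take $Q=R$. Otherwise Kuratowski–Ulam gives $v_0$ such that $R(u,v)\cap P(u,v_0)\notin I$ for a nonmeager set of $(u,v)$, and $P(u,v_0)\cap P(u,v')\in I$ for almost all $(u,v')$. Take $Q(u,v)=R(u,v)\cap P(u,v_0)$. ∎

By CH, enumerate all terms as $(P_i)_{i<\omega_1}$, with $P_i$ depending on coordinates below $\beta_i$. Let $g$ be Cohen generic, and let $x$ be $P_I$-generic over $V[g]$. By (5) and Lemma 4.1:

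- for each $\alpha$ there is $i$ with $P_i\perp_\alpha P_i$ and $x\in P_i(g)$;
- for each $\alpha,i$ with $P_i\perp_\alpha P_i$ there is $j$ with $P_i\perp_\alpha P_j$ and $x\in P_j(g)$.

Since $\omega_1$ is preserved, some countable limit ordinal $\delta$ is closed under choices of these witnesses and under $i\mapsto\beta_i$.

Back in $V$, define a term $T$, depending on coordinates below $\delta$, by
$$T=\bigcap_{\alpha<\delta}\ \bigcup_{\substack{i<\delta\\P_i\perp_\alpha P_i}}P_i\quad\cap\ \bigcap_{\substack{\alpha,i<\delta\\P_i\perp_\alpha P_i}}\ \bigcup_{\substack{j<\delta\\P_i\perp_\alpha P_j}}P_j.$$
The generic point $x$ belongs to $T(g)$. By (F1) and (F3), $T$ is positive. The rest of the proof takes place in $V$.

Choose $\alpha_0<\delta$ and a nonempty open $O\subseteq Z^{\alpha_0}$ such that $T(g)\notin I$ for almost all $g\in O\times Z^{[\alpha_0,\delta)}$. Choose $\alpha_0<\alpha_1<\cdots$ cofinal in $\delta$, and let
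$$\Omega=O\times\prod_{n<\omega}\ \prod_{s\in2^{n+1}}Z^{[\alpha_n,\alpha_{n+1})}.$$
A point $w=(u,(v_s)_s)\in\Omega$ determines, for each $t\in2^\omega$, the sequence
$$g^t=u^\frown v_{t\restriction1}{}^\frown v_{t\restriction2}{}^\frown\cdots\in Z^\delta.$$
Almost every $w$ has the following two properties.

(a) $T(g^t)\notin I$ for almost all $t$.

(b) If $s,t$ first differ at $n$, and $i,j<\delta$ satisfy $P_i\perp_{\alpha_n}P_j$, then $P_i(g^s)\cap P_j(g^t)\in I$.

Property (a) follows from Kuratowski–Ulam. For (b), the sequences $g^s,g^t$ agree below $\alpha_n$ and use independent coordinates of $w$ from there on. So each instance of (b) holds for almost all $w$. There are only countably many instances: since $\beta_i<\delta$, the set $P_i(g^t)$ depends on only finitely many digits of $t$.

Fix such a $w$. The family $\{P_i(g^t):i<\delta,\ t\in2^\omega\}$ is countable. Let $N\in I$ be the union of those intersections of two of its members that belong to $I$.

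Suppose $s,t$ first differ at $n$ and $x\in T(g^s)\cap T(g^t)$. The first half of the definition of $T$ gives $i<\delta$ with $P_i\perp_{\alpha_n}P_i$ and $x\in P_i(g^s)$. The second half gives $j<\delta$ with $P_i\perp_{\alpha_n}P_j$ and $x\in P_j(g^t)$. By (b), $x\in N$.

Thus the sets $T(g^t)\setminus N$ are the pairwise disjoint sections of a Borel set. By (a), uncountably many of them are positive. Hence (M) holds. ∎

I do not know whether the rank hypothesis can be removed from Theorem A(2).

## 5. The examples

We first construct ideals on a hyperspace, using a topology of Pixley–Roy type [vD]. We then transfer them to a group.

### 5.1. Ideals on a hyperspace

Let $X=\mathcal K(2^\omega)^\omega$, where $\mathcal K(2^\omega)$ is the compact metrizable space of closed subsets of $2^\omega$, including $\emptyset$. "Borel" refers to this topology. A *box* is a set
$$p=\{K\in X:\ F_k\subseteq K_k\subseteq U_k\text{ for all }k\},$$
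where $F_k$ is finite, $U_k\supseteq F_k$ is clopen, and $F_k=\emptyset$, $U_k=2^\omega$ for all but finitely many $k$. Its *support* is $\bigcup_kF_k$ and its *shape* is $(U_k)_k$.

Boxes are nonempty and compact. If two boxes meet, their intersection is a box whose support is the union of their supports. There are countably many shapes, and boxes of the same shape meet.

For finite $E\subseteq2^\omega$, let
$$X_E=\{K\in X:\ K_k\cap E=\emptyset\text{ for all }k\}.$$
This is a $G_\delta$ set. A box meets $X_E$ exactly when its support is disjoint from $E$; call it an *$E$-box* in that case. Give $X_E$ the topology generated by the traces of $E$-boxes.

This space is Baire. Given dense open sets $O_n$ and an $E$-box $p_0$, choose $E$-boxes $p_{n+1}\subseteq p_n$ such that $p_{n+1}\cap X_E\subseteq O_n$ and the $n$th clopen set in the shape of $p_{n+1}$ misses $E$. By compactness $\bigcap_np_n$ is nonempty, and it lies in $X_E\cap\bigcap_nO_n$.

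Let $J_E$ be the σ-ideal generated by the Borel sets that are meager in $X_E$. No $E$-box belongs to $J_E$. By shrinking a box at an unrestricted coordinate, one sees that $J_E$ contains all singletons, and also $X_{\{a\}}$ for $a\notin E$. Thus
$$X_{\{a\}}\in J_E\ \text{ if }a\notin E,\qquad X\setminus X_{\{a\}}\in J_E\ \text{ if }a\in E.\tag{6}$$
Put
$$L_1=\bigcap_{|E|\le1}J_E,\qquad L_{\rm fin}=\bigcap_{E\text{ finite}}J_E.$$

The ideals $J_E$ are pairwise orthogonal. Nevertheless, a given Borel set can detect only countably many of the points that might be added to $E$.

**Lemma 5.1.** *For every Borel $A\subseteq X$ and finite $E$, there are a countable set $S(A,E)\subseteq2^\omega\setminus E$ and a countable family $\mathcal U$ of boxes with supports in $S(A,E)$ such that*
$$A=_{J_{E'}}\bigcup\mathcal U$$
*for every finite $E'\supseteq E$ disjoint from $S(A,E)$. For such $E'$, we have $A\in J_{E'}$ if and only if $A\in J_E$. Moreover, each $J_E$ is ccc, and $L_1$ and $L_{\rm fin}$ are $\Delta^1_1$.*

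*Proof.* The boxes with empty support generate the Borel sets. We may therefore use Borel codes that are countable well-founded trees, with such boxes at the leaves and with union or complement operations at the other nodes.

An *$E$-certificate* for a code assigns to each node an enumerated countable family of $E$-boxes, according to these rules.

- A leaf receives the family consisting of its label.
- A union node receives the union of the families at its children.
- If the child of a complement node has family $\mathcal U$, the node receives a family $\mathcal V$ whose members are disjoint from all members of $\mathcal U$, and such that every $E$-box meets a member of $\mathcal U\cup\mathcal V$.

Certificates exist. At a complement node, take a maximal disjoint family of $E$-boxes missing $\bigcup\mathcal U$; it has at most one box of each shape. By induction, the set coded at each node equals the union of its family modulo $J_E$. In particular, $A\in J_E$ exactly when the family at the root is empty.

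Let $S(A,E)$ be the union of all supports in one $E$-certificate for $A$. This certificate is also an $E'$-certificate whenever $E'\supseteq E$ misses $S(A,E)$. That proves the first two assertions. Every $J_E$-positive Borel set contains an $E$-box modulo $J_E$, so counting shapes shows that $J_E$ is ccc.

Being an $E$-certificate is a Borel condition on $E$, the code and the assignment. Only the clause "every $E$-box meets a listed box" needs justification. Fix a shape and bounds on the sizes of the $F_k$, all but finitely many equal to zero. The corresponding $E$-boxes are parametrized by finite tuples of points from the σ-compact sets $U_k\setminus E$. Disjointness from all listed boxes is a closed condition on the tuple. So failure of the clause is a countable union of projections of Borel sets with σ-compact sections. It is Borel by the Arsenin–Kunugui theorem [K, 18.18].

Let $L$ be $L_1$ or $L_{\rm fin}$, and call $E$ *allowed* if it occurs in the definition of $L$. A coded set $A$ belongs to $L$ exactly when every $E$-certificate, for every allowed $E$, has empty root. This is a $\Pi^1_1$ condition.

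It is equivalent to the following $\Sigma^1_1$ condition: there is a countable $S\subseteq2^\omega$ such that every allowed $E\subseteq S$ has a certificate with empty root and all supports in $S$. If $A\in L$, such an $S$ is obtained by closing off. Conversely, given such an $S$ and an allowed $E'$, the certificate for $E'\cap S$ is an $E'$-certificate. ∎

**Lemma 5.2.** *$P_{L_{\rm fin}}$ is $\aleph_2$-cc.*

*Proof.* Let $A_i\notin J_{E_i}$ be Borel for $i<\omega_2$. Put $S_i=S(A_i,E_i)$, and choose a box $p_i$ from the corresponding family in Lemma 5.1. We may assume that the $p_i$ have the same shape and that the $E_i$ form a Δ-system with root $R$.

Choose $j\ge\omega_1$ such that $E_j\setminus R$ misses $\bigcup_{i<\omega_1}S_i$. Then choose $i<\omega_1$ such that $E_i\setminus R$ misses $S_j$. The set $E=E_i\cup E_j$ misses $S_i\cup S_j$. Hence $p_i\cap p_j$ is an $E$-box contained in $A_i\cap A_j$ modulo $J_E$. ∎

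### 5.2. Making ideals invariant

The next lemma uses a Fubini product of category and measure. Uncountably many orthogonal invariant ccc ideals on $2^\omega$ were constructed by Zakrzewski [Zak]; we need a uniform version.

**Lemma 5.3.** *Let $G$ be an uncountable abelian Polish group. There are a Borel map $\pi:G\to2^\omega$ and operations $A\mapsto A^*$ and $A\mapsto A^{*n}$ $(n<\omega)$, from Borel subsets of $G$ to Borel subsets of $2^\omega$, such that:*

1. *$A\mapsto A^*$ preserves countable unions, and $(A+h)^*=A^*$ for all $h\in G$;*
2. *$G^*=2^\omega$, and $(A\cap\pi^{-1}(B))^*=A^*\cap B$ for Borel $B\subseteq 2^\omega$;*
3. *$A^*=\bigcup_nA^{*n}$, and $A^{*n}\cap C^{*n}\subseteq(A\cap C)^*$;*
4. *a Borel function takes codes for $A$ to codes for $A^*$.*

*Proof.* Fix a complete invariant metric $d$ on $G$. Choose $(q_j,k_j)\in G\times\omega$ such that $\{q_j:j>n,\ k_j=k\}$ is dense for all $n,k$.

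Since $G$ has no isolated points, we can recursively choose finite sets $F_j\ni0$ and numbers $\varepsilon_j>0$ as follows. Put $\varepsilon_{-1}=1$ and $\Sigma_j=F_0+\dots+F_{j-1}$, with $\Sigma_0=\{0\}$. Require that

- $F_j$ lies within distance $\varepsilon_{j-1}/2$ of $0$, and $|F_j|\ge2^j|\Sigma_j|$;
- $\varepsilon_j<\varepsilon_{j-1}/2$, and distinct points of $F_j$ are more than $6\varepsilon_j$ apart.

For $c\in\prod_jF_j$, every subseries of $\sum_{i>j}c_i$ converges to a point at distance less than $\varepsilon_j$ from $0$. Let $\mu$ be the product of the uniform measures on the $F_j$. For $r\in2^\omega$ put $s_r(c)=\sum_{j:\,r(k_j)=1}c_j$, and define
$$A^*=\big\{r:\ \mu\{c:g+s_r(c)\in A\}>0\text{ for a nonmeager set of }g\in G\big\}.$$
Item 1 is immediate. Measure and category quantifiers preserve analyticity [K, §29], so $A^*$ and its complement are analytic uniformly in a code for $A$. Thus $A^*$ is Borel, and the Suslin–Kleene theorem gives item 4.

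Let $O_j=\{g:d(g,q_j+\Sigma_j)<2\varepsilon_j\}$. Set $\pi(g)(k)=0$ exactly when $g\in O_j$ for infinitely many $j$ with $k_j=k$. For item 2 it suffices to show that, for every $r$ and comeager many $g$,
$$\pi(g+s_r(c))=r\quad\text{with $\mu$-probability }1.$$

Suppose $r(k)=0$. For comeager many $g$, there are infinitely many $j$ with $k_j=k$ and $d(g,q_j)<\varepsilon_j$. For each such $j$, the sum $s_r(c)$ omits $c_j$. Hence $g+s_r(c)\in O_j$ for every $c$.

Suppose $r(k)=1$ and $k_j=k$. Fix $g$ and $c_0,\dots,c_{j-1}$. If $g+s_r(c)\in O_j$, then $c_j$ lies within $3\varepsilon_j$ of a fixed translate of $\Sigma_j$. At most $|\Sigma_j|$ values of $c_j$ do so. The event therefore has probability at most $2^{-j}$, and the Borel–Cantelli lemma applies. This proves item 2.

Finally, enumerate the pairs $(U_n,N_n)$ of nonempty basic open subsets of $G$ and $\prod_jF_j$. Let $r\in A^{*n}$ if
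$$\mu\{c\in N_n:g+s_r(c)\in A\}>\tfrac12\mu(N_n)\quad\text{for comeager many }g\in U_n.$$
These sets are Borel. Their union is $A^*$ by the Lebesgue density theorem and the Baire property. Two subsets of $N_n$ of relative measure greater than $1/2$ meet in positive measure, which gives the rest of item 3. ∎

### 5.3. Proof of Theorem B

Identify the target space $2^\omega$ of Lemma 5.3 with $X$ by a Borel isomorphism. For a σ-ideal $J$ on $X$, let $\widehat J$ be generated by the Borel sets $A\subseteq G$ with $A^*\in J$. This is a translation invariant σ-ideal omitting $G$. It contains the singletons, since $\{g\}^*\subseteq\{\pi(g)\}$.

By Lemma 5.3(3), an antichain of size $\aleph_1$ or $\aleph_2$ in $P_{\widehat J}$ yields one of the same size in $P_J$: pass to a subfamily for which $A^{*n}$ is positive with a fixed $n$. In particular, each $\widehat J_E$ is ccc.

Put $I_1=\widehat L_1$ and $I_{\rm fin}=\widehat L_{\rm fin}$. These are the corresponding intersections of the ideals $\widehat J_E$. They are $\Delta^1_1$ by Lemmas 5.1 and 5.3(4).

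*Failure of (M).* No $\Delta^1_1$ ideal $I$ has (M). Otherwise take a Borel map $f$ to $\omega^\omega$ with all fibers positive, and a closed $F\subseteq\omega^\omega\times\omega^\omega$ with non-Borel projection. That projection equals $\{y:f^{-1}(F_y)\notin I\}$, which is Borel.

*Upper bounds on antichains.* By Lemma 5.2, $P_{I_{\rm fin}}$ is $\aleph_2$-cc. Since $I_{\rm fin}\subseteq I_1$, disjoint families of positive Borel sets have size at most $\aleph_1$ for both ideals. The $\aleph_2$-cc also holds after forcing $\mathfrak c>\aleph_1$, so $I_{\rm fin}$ fails (P) by (F2).

*Wideness.* Put $Y_a=\pi^{-1}(X_{\{a\}})$. Suppose $A\notin\widehat J_E$ is Borel. Choose distinct $a_\alpha\notin E\cup S(A^*,E)$ for $\alpha<\omega_1$, and put
$$C_\alpha=Y_{a_\alpha}\setminus\bigcup_{\beta<\alpha}Y_{a_\beta}.$$
These sets are disjoint, and their Borel ranks have a bound depending only on $\pi$. By (6) and Lemma 5.1, $A\cap C_\alpha\notin\widehat J_{E\cup\{a_\alpha\}}$. This completes item 4. Taking $A=G$ and $E=\emptyset$ completes item 1 for both ideals.

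*Local ccc.* If a Borel set $A$ is $I_1$-positive, then $A\notin\widehat J_{\{a\}}$ for some $a$; when $A\notin\widehat J_\emptyset$, this follows from Lemma 5.1. By (6), $A\cap Y_a$ is positive, and below $Y_a$ the ideal $I_1$ coincides with the ccc ideal $\widehat J_{\{a\}}$. This argument applies in every generic extension and proves item 3.

*Analytic sets.* Let $A\subseteq G$ be analytic. For each finite $E$, Marczewski's theorem for the ccc ideal $\widehat J_E$ gives Borel sets $A_E^-\subseteq A\subseteq A_E^+$ with $D_E=A_E^+\setminus A_E^-\in\widehat J_E$. Choose a countable $S$ containing $S(D_E^*,E)$ for every finite $E\subseteq S$. With $E$ ranging over these finite sets, put
$$A^-=\bigcup_{E}A_E^-,\qquad A^+=\bigcap_{E}A_E^+.$$
For any finite $E'$, Lemma 5.1 gives $A^+\setminus A^-\subseteq D_{E'\cap S}\in\widehat J_{E'}$. Hence $A^+\setminus A^-\in I_{\rm fin}\subseteq I_1$. This proves item 2. ∎

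The same arguments show that $L_1$ itself is locally ccc, is not ccc, and fails (M). The $G_\delta$ sets $p\cap X_{\{a\}}$ are dense in $P_{L_1}$ modulo $L_1$. So "locally ccc" cannot be replaced by "ccc" in part 2 of the Corollary.

## 6. The Sacks model

Write $C=2^\omega$. For $0<\alpha<\omega_1$, let $\Phi_\alpha$ be the set of continuous injections $h:C^\alpha\to C^\alpha$ such that, for all $\beta<\alpha$,
$$h(z){\restriction}\beta=h(z'){\restriction}\beta\iff z{\restriction}\beta=z'{\restriction}\beta.$$
This set is closed under composition. A family $\mathcal E$ of Cantor subsets of $C$ is *prism-dense* if, for every $\alpha$ and every continuous injection $f:C^\alpha\to C$, there is $h\in\Phi_\alpha$ with $\operatorname{ran}(f\circ h)\in\mathcal E$.

Ciesielski and Pawlikowski [CP] proved that their axiom $\mathrm{CPA}_{\rm prism}$ holds in the iterated Sacks model. We use its statement for $C$:

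> $\mathfrak c=\aleph_2$, and every prism-dense family has a subfamily of size at most $\aleph_1$ that covers all but at most $\aleph_1$ points of $C$.

We need a version of Mycielski's theorem for these maps. Write $z=(z_\beta)_{\beta<\alpha}$ for points of $C^\alpha$.

**Lemma 6.1.** *Let $R\subseteq C^\alpha\times C^\alpha$ be comeager, and let $U_0,U_1\subseteq C^\alpha$ be nonempty basic clopen sets. There is $h\in\Phi_\alpha$ such that $h(z)\in U_{z_0(0)}$ for all $z$, and $(h(z),h(z'))\in R$ whenever $z_0\ne z'_0$.*

*Proof.* An *approximation* is a family $a=(a_\beta)_{\beta<\alpha}$ of locally constant maps $a_\beta:C^\alpha\to2^{<\omega}$ such that $a_\beta(z)$ depends only on $z{\restriction}(\beta+1)$, and all but finitely many $a_\beta$ are constantly empty. Let $[a(z)]$ be the basic clopen set determined by $(a_\beta(z))_\beta$. Start with an approximation satisfying $[a(z)]=U_{z_0(0)}$.

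Fix decreasing dense open sets $O_n$ with $\bigcap_nO_n\subseteq R$. We extend the approximation in $\omega$ steps, carrying out all tasks of the following two kinds.

*Task $(\beta,n)$.* Pad all values of $a_\beta$ with zeros to a common length, and then append $z_\beta{\restriction}n$ to $a_\beta(z)$.

*Task $n$.* Arrange that $[a(z)]\times[a(z')]\subseteq O_n$ whenever $z_0{\restriction}n\ne z'_0{\restriction}n$.

To carry out task $n$, choose a finite $F\subseteq\alpha$ containing $0$, and $m\ge n$, such that $a(z)$ depends only on the *cell* $\sigma=(z_\gamma{\restriction}m)_{\gamma\in F}$. Then $a_\beta$ depends only on the coordinates of the cell that are at most $\beta$.

Treat in turn the finitely many pairs of cells $\sigma,\sigma'$ with $\sigma_0\ne\sigma'_0$. Choose finite extensions $u,u'$ of the current values $a(\sigma),a(\sigma')$ with $[u]\times[u']\subseteq O_n$. For every $\beta$, reset $a_\beta$ to $u_\beta$ on all cells agreeing with $\sigma$ through $\beta$, and to $u'_\beta$ on all cells agreeing with $\sigma'$ through $\beta$. These two sets of cells are disjoint because $\sigma_0\ne\sigma'_0$. The result extends $a$ and has the same dependence properties.

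Let $h(z)_\beta$ be the union of the successive values $a_\beta(z)$. Then $h$ is continuous, and $h(z)_\beta$ depends only on $z{\restriction}(\beta+1)$. The tasks of the first kind ensure that $h(z)_\beta$ determines $z_\beta$. So $h\in\Phi_\alpha$. The tasks of the second kind give the assertion about $R$. ∎

### Proof of Theorem C

Let $A\subseteq C\times X$ be a universal analytic set. Choose $T\subseteq C$ consisting of one code for each member of the given family, so $|T|=\aleph_2$.

By $\mathrm{CPA}_{\rm prism}$, the Cantor sets disjoint from $T$ do not form a prism-dense family. Hence there is a continuous injection $f:C^\alpha\to C$ such that $\operatorname{ran}(f\circ h)$ meets $T$ for every $h\in\Phi_\alpha$. For a Cantor set $P\subseteq C$, the set $\{z:z_0\in P\}$ is the range of a member of $\Phi_\alpha$. Consequently:

$(**)$ *For every $h\in\Phi_\alpha$ and every Cantor set $P\subseteq C$, there is $z$ with $z_0\in P$ and $f(h(z))\in T$.*

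We claim that the analytic set
$$N=\{(z,z'):A_{f(z)}\cap A_{f(z')}\ne\emptyset\}$$
is meager. Otherwise it is comeager in a basic rectangle $U_0\times U_1$. Apply Lemma 6.1 to the union of $N$ with the complement of that rectangle, obtaining $h$. By $(**)$ there are $z,z'$ with $z_0(0)=0$, $z'_0(0)=1$ and $f(h(z)),f(h(z'))\in T$. These are distinct members of $T$ that code intersecting sets, a contradiction.

Now apply Lemma 6.1 to the complement of $N$. We obtain $h\in\Phi_\alpha$ such that
$$A_{f(h(z))}\cap A_{f(h(z'))}=\emptyset\quad\text{whenever }z_0\ne z'_0.$$
Let $e:C\to C$ select the even digits. For each $n$, the two analytic sets
$$\bigcup\{A_{f(h(z))}:e(z_0)(n)=i\}\qquad(i=0,1)$$
are disjoint. Separating them by Borel sets gives a Borel map $\varphi:X\to C$ with constant value $e(z_0)$ on $A_{f(h(z))}$.

For each $t\in C$, apply $(**)$ to the Cantor set $e^{-1}(\{t\})$. It follows that $\varphi^{-1}(\{t\})$ contains a member of the given family. ∎
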